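\documentclass{article}

\usepackage[margin=2.4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{deftn}[theo]{Definition}

\def\leq{\leqslant}
\def\geq{\geqslant}
\def\epsilon{\varepsilon}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\O{\mathcal{O}}
\def\calM{\mathcal{M}}
\def\calP{\mathcal{P}}
\def\tS{\tilde S}
\def\Fil{\mathrm{Fil}}
\def\Hom{\mathrm{Hom}}
\def\Tr{\mathrm{Tr}}
\def\Max{\mathrm{Max}}
\def\Min{\mathrm{Min}}
\def\rk{\mathrm{rk}\,}
\def\Tst{T_{\mathrm{st}}}
\def\Tqst{T_{\mathrm{qst}}}
\def\Rep{\mathrm{Rep}_{\F_p}(G_K)}
\def\BigCat{{}'\mathrm{Fil}^{\phi,N}_{/\tS}}
\def\ModCat{\mathrm{Mod}^{\phi,N}_{/\tS}}
\def\MaxCat{\mathrm{Max}^{\phi,N}_{/\tS}}
\def\MinCat{\mathrm{Min}^{\phi,N}_{/\tS}}

\title{A rank inequality for semi-stable $\F_p$-representations}
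\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\bigskip

\noindent \hrulefill

\bigskip

Fix a prime $p$, a perfect field $k$ of characteristic $p$, and a totally
ramified extension $K$ of $W(k)[1/p]$ of finite degree $e$, with absolute
Galois group $G_K$. For $0 \leq r \leq p-2$, Breuil's functor $\Tst$
attaches an $\F_p$-representation of $G_K$ to each object of a category
$\ModCat$ of filtered $(\phi,N)$-modules over $\tS = k[u]/u^{ep}$. If
$er < p-1$, this category is abelian and $\Tst$ is fully faithful
\cite{breuil-ens,caruso-crelle}. Neither property holds in general, and
the main theorem of Caruso's article \cite{caruso} (Theorems 2.3.3 and
2.4.1; we use the numbering of the 2008 preprint) describes what replaces
them. The functor $\Tst$ is an additive and self-dual \emph{pylonet}; in
particular, the modules giving rise to a given representation have a
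greatest element. These \emph{maximal} modules form an abelian category,
which is a localization of $\ModCat$ and on which $\Tst$ is exact and
fully faithful.

\medskip

The proof in \cite{caruso} first forgets the operator $N$. It passes to
$\phi$-modules over $k[[u]]$, classifies these by means of the field of
norms, and draws on the theory of Caruso and Liu \cite{carliu}, itself a
generalization of Raynaud's maximal models \cite{raynaud}. The operator
$N$ is then recovered through comparison maps adapted from Liu \cite{liu},
and the functor $\Max$ is obtained from an axiomatic study of fibred
categories. Later work known to us either builds on this proof \cite{hlm}
or treats other modules, again through \'etale $\phi$-modules
\cite{ozeki}.

The purpose of this note is to prove the same theorem, for all $e$ and
$r$, without any of these steps. We never leave the category of modules
with monodromy, and deduce the theorem from an analogue modulo $p$ of
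Fontaine's inequality $\dim D_{\mathrm{st}}(V) \leq \dim V$. With $\hat A$
denoting the period ring, it reads as follows.
\begin{quote}
\emph{A finitely generated subobject of $\Hom_{G_K}(V, \hat A)$ that is
spanned by the image of its Frobenius can be generated by $\dim V$
elements.}
\end{quote}
The proof uses a Vandermonde determinant, a trace, and the fact that
Frobenius moves down a Kummer tower. Once the inequality is known, modules
become submodules of $\Hom_{G_K}(V, \hat A)$, upper bounds become sums, and
cokernels become restrictions of functions.

\medskip

The first section recalls the definitions and a construction of free
covers, whose formula is due to Breuil (\cite{breuil-ens}, Proposition
2.2.2.1; see also \cite{caruso}, \S 3.3). The second proves the inequality
(Theorem \ref{theo:rank}), and the third deduces Caruso's theorem
(Theorems \ref{theo:pylonet} and \ref{theo:max}). The idea of realizing
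modules inside $\Hom_{G_K}(V,\hat A)$ is Caruso's: it appears in \S 3 of
\cite{caruso}, where it is justified \emph{by means of} the main theorem
and the propositions leading to it. Our contribution is the direct proof
of the inequality, which allows this order to be reversed.

Like \cite{caruso}, the argument starts from two older facts: the
dimension of $\Tst(\calM)$ and its behaviour under duality. As the second
is part of the statement, the last section supplies short proofs of both.
No result on Breuil modules is therefore assumed beyond the definitions.

\section{Breuil modules}

\subsection{Review of the definitions}

Let $v$ be the valuation of $\bar K$ with $v(p) = 1$. Choose a uniformizer
$\pi = \pi_0$ of $K$ and elements $\pi_m$ with $\pi_{m+1}^p = \pi_m$. Put
$K_m = K(\pi_m)$, $K_\infty = \bigcup K_m$ and $\varpi = \pi_1^e$, so that
$v(\varpi) = 1/p$. Write the minimal polynomial of $\pi$ over $W(k)$ as
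$u^e + pF(u)$, and let $c \in \tS^\times$ be the class of $F(u)^p$; this
is the image of Breuil's unit $\phi_1(u^e + pF(u))$. The ring $\tS$
carries the Frobenius $\phi(s) = s^p$ and the derivation
$N = -u \frac d{du}$. Note that $N(c) = 0$.

\subsubsection*{The categories of modules}

An object of $\BigCat$, or simply an \emph{object}, is an $\tS$-module
$\calP$ with a submodule $\Fil^r \calP \supset u^{er} \calP$, a
$\phi$-semi-linear map $\phi_r : \Fil^r \calP \to \calP$ and an additive
map $N : \calP \to \calP$ such that
$$N(sx) = N(s) x + s N(x), \qquad u^e N(\Fil^r \calP) \subset \Fil^r \calP,
\qquad \phi_r \circ u^e N = cN \circ \phi_r.$$
Morphisms are the linear maps respecting $\Fil^r$, $\phi_r$ and $N$. A
\emph{subobject} $\calP' \subset \calP$ is an object whose inclusion in
$\calP$ is a morphism. We do \emph{not} require
$\Fil^r \calP' = \calP' \cap \Fil^r \calP$. Sums, images and inclusions of
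subobjects always refer both to the modules and to their $\Fil^r$.

We call $\calP$ \emph{$\phi$-generated} if it is finitely generated over
$\tS$ and spanned by $\phi_r(\Fil^r \calP)$. This property passes to images
and to finite sums. A \emph{Breuil module} is a $\phi$-generated object
that is free over $\tS$. Breuil modules form the additive category
$\ModCat$.

\subsubsection*{The functor to Galois representations}

Let $\hat A_0 = \O_{\bar K}/p$, viewed as an $\tS$-algebra through the
isomorphism $\tS \simeq \O_{K_1}/p$ that sends $u$ to $\pi_1$ and
$\lambda \in k$ to $\lambda^{1/p}$. The image of $c$ is $-\pi^e/p$. For
$0 \leq i \leq r$, define $\phi_i : \varpi^i \hat A_0 \to \hat A_0$ by
$\phi_i(\varpi^i a) = c^i a^p$. Equivalently,
$\phi_i(a) = \hat a^p/(-p)^i$ for any lift $\hat a \in \O_{\bar K}$ of
$a$. This map vanishes on $\varpi^{i+1} \hat A_0$.

The period ring is the divided power algebra
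$\hat A = \hat A_0 \langle X \rangle$, with $u = \pi_1/(1+X)$. An element
$a = \sum a_i \gamma_i(X)$ lies in $\Fil^r \hat A$ if
$a_i \in \varpi^{r-i} \hat A_0$ for all $i \leq r$, and then
$$\phi_r(a) = \sum_{i=0}^r \phi_{r-i}(a_i) \frac{Y^i}{i!},
\qquad \text{where } Y = \frac{(1+X)^p - 1} p \in \Z\langle X \rangle.$$
The operator $N$ is $(1+X) \frac d{dX}$. The group $G_K$ acts by
automorphisms of the ring and of the object $\hat A$. It acts naturally on
$\hat A_0$, and $g(1+X) = \epsilon(g)(1+X)$ with
$\epsilon(g) = g(\pi_1)/\pi_1$. On divided powers this means
\begin{equation}
\label{eq:action}
g(\gamma_i(X)) = \sum_{j=0}^{\min(i,p-1)} \frac{(\epsilon(g)-1)^j}{j!} \,
\epsilon(g)^{i-j} \gamma_{i-j}(X).
\end{equation}
We write $\bar a = a_0$ for the constant term of $a$. The map
$a \mapsto \bar a$ is a morphism of $\tS$-algebras, compatible with
$\phi_r$ and with the action of $G_{K_1}$.

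Let $\Rep$ be the category of finite-dimensional continuous
$\F_p$-representations of $G_K$. For a Breuil module $\calM$, put
$\Tst(\calM) = \Hom_{\BigCat}(\calM, \hat A)$. The following standard facts
are proved in Section \ref{sec:complements}, independently of Sections
\ref{sec:inequality} and \ref{sec:application}.

\begin{prop}
\label{prop:standard}
\emph{(i)} For every Breuil module, $\dim_{\F_p} \Tst(\calM) = \rk \calM$.

\emph{(ii)} There is a duality $\calM \mapsto \calM^\star$ on $\ModCat$
and a natural isomorphism $\Tst(\calM^\star) \simeq \Tst(\calM)^\vee(r)$.
\end{prop}

\subsection{Free covers}

For a finitely generated $\tS$-module $\calP$, let $\mu(\calP)$ be its
minimal number of generators. This is also the $k$-dimension of the kernel
of $u$, so $\mu$ does not increase on passing to a submodule.

For any object $\calP$, put $L\calP = \tS \otimes_{\phi, \tS} \Fil^r \calP$
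and let $\rho : L\calP \to \calP$ send $s \otimes x$ to $s \phi_r(x)$. Set
$$\Fil^r L\calP = \rho^{-1}(\Fil^r \calP), \qquad
\phi_r(z) = 1 \otimes \rho(z), \qquad
N(s \otimes x) = N(s) \otimes x + c^{-1} s \otimes u^e N(x).$$
The last formula is well defined because $N \circ \phi = 0$ on $\tS$ and
$\phi(u^e) = 0$. The map $\rho$ commutes with $\phi_r$ and $N$. Hence
$u^e N$ preserves $\Fil^r L\calP$, and
$cN\phi_r(z) = 1 \otimes u^e N \rho(z) = \phi_r(u^e N z)$. So $L$ is an
endofunctor of $\BigCat$, and $\rho$ is a natural transformation.

\begin{lemma}
\label{lem:cover}
Let $\calM$ be a Breuil module and $\calP$ an object.
\begin{itemize}
\item[(i)] The morphism $\rho : L\calM \to \calM$ is an isomorphism.
\item[(ii)] A surjective morphism from $\calM$ to a Breuil module of the
same rank is an isomorphism.
\item[(iii)] Composition with $\rho$ is a bijection
$\Hom(\calM, L\calP) \to \Hom(\calM, \calP)$.
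\item[(iv)] If $\calP$ is $\phi$-generated and $\phi_r$ vanishes on the
$u^e$-torsion of $\Fil^r \calP$, then $L\calP$ is a Breuil module of rank
$\mu(\calP)$, and its image under $\rho$ is the object $\calP$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The module $L\calM$ is generated by
$\mu(\Fil^r \calM) \leq \rk \calM$ elements and maps onto $\calM$. By
comparing lengths, $\rho$ is bijective. The filtrations match by
definition.

(ii) Such a morphism $f$ is bijective. Let $Q$ be its cokernel on $\Fil^r$.
By (i), $Lf$ is surjective, so $\tS \otimes_\phi Q = 0$, and $Q = 0$ by
Nakayama's lemma.

(iii) A morphism $h : \calM \to \calP$ lifts to $Lh \circ \rho^{-1}$. Any
lift sends $\phi_r(x)$ to $1 \otimes h(x)$, so the lift is unique.

(iv) Write $\Fil^r \calP = \bigoplus_{i=1}^d \tS x_i$ with
$\tS x_i \simeq k[u]/u^{n_i}$ and $d \leq \mu(\calP)$. The $\phi_r(x_i)$
generate $\calP$, so $d = \mu(\calP)$ and none of them is zero. Hence
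$n_i > e$, and $L\calP \simeq \bigoplus \tS/u^{p n_i} = \tS^d$. Finally
$\rho$ is surjective, hence surjective on $\Fil^r$, and
$\phi_r(\Fil^r L\calP) = 1 \otimes \Fil^r \calP$ spans $L\calP$.
\end{proof}

\section{The rank inequality}
\label{sec:inequality}

\subsection{Constant terms and traces}

Part (ii) of the next lemma is the only link we need between the variable
$X$, which carries the monodromy, and the action of $G_K$. It takes the
place of the comparison maps in \S 2.2 of \cite{caruso}.

\begin{lemma}
\label{lem:vanish}
Let $a \in \hat A$. Assume either that \emph{(i)} $u^e a = 0$, or that
\emph{(ii)} $\overline{g(a)} = 0$ for all $g \in G_K$. Then
$a \in \Fil^r \hat A$ and $\phi_r(a) = 0$.
\end{lemma}

\begin{proof}
Write $a = \sum a_i \gamma_i(X)$. It suffices to show that
$a_i \in \varpi^{r+1-i} \hat A_0$ for $i \leq r$. In case (i) we have
$\varpi a_i = 0$, so
$a_i \in \varpi^{p-1} \hat A_0 \subset \varpi^{r+1} \hat A_0$.

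In case (ii), let $\zeta$ be a primitive $p$-th root of unity. As $G_K$
permutes the $p$-th roots of $\pi$ transitively, $g^{-1}(\epsilon(g))$ takes
all the values $\zeta^j$. By \eqref{eq:action}, applying $g^{-1}$ to
$\overline{g(a)} = 0$ gives
$$\sum_{i=0}^{p-1} \frac{a_i (\zeta - 1)^i}{i!} \, q_j^i = 0
\quad (0 \leq j \leq p-1), \qquad \text{where }
q_j = \frac{\zeta^j - 1}{\zeta - 1}.$$
Since $q_j \equiv j$ modulo the maximal ideal, the Vandermonde matrix
$(q_j^i)$ is invertible. Therefore $a_i (\zeta-1)^i = 0$, and for
$i \leq r$ any lift of $a_i$ has valuation at least
$\frac{p-1-i}{p-1} \geq \frac{r+1-i} p$.
\end{proof}

We also need two properties of the tower $(K_m)$. First, since
$\O_{K_m} = W(k)[\pi_m]$,
\begin{equation}
\label{eq:frob}
\{a^p : a \in \O_{K_m}/p\} = \O_{K_{m-1}}/p \qquad (m \geq 1).
\end{equation}
The second is the classical estimate for traces, which goes back to Tate
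\cite{tate}; see \cite{gr}, \S 6.6 for this generality. \emph{Let $E/K$ be
an algebraic extension with non-discrete valuation such that Frobenius is
surjective on $\O_E/p$. Then, for every finite extension $E'/E$, the ideal
$\Tr_{E'/E}(\O_{E'})$ contains the maximal ideal of $\O_E$.} By
\eqref{eq:frob}, this applies to $E = K_\infty$.

\subsection{Admissible subobjects}

For $V \in \Rep$, put $H(V) = \Hom_{\F_p[G_K]}(V, \hat A)$. It is an object
of $\BigCat$: its $\Fil^r$ consists of the maps with values in
$\Fil^r \hat A$, and $\phi_r$ and $N$ act on values. For a Breuil module
$\calM$, exchanging the two variables gives
\begin{equation}
\label{eq:adj}
\Hom(\calM, H(V)) = \Hom_{G_K}(V, \Tst(\calM)).
\end{equation}

\begin{deftn}
A subobject $\calP \subset H(V)$ is \emph{admissible} if it is
$\phi$-generated. It is \emph{separating} if
$\bigcap_{x \in \calP} \ker x = 0$.
\end{deftn}

\begin{theo}
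\label{theo:rank}
Every admissible subobject $\calP \subset H(V)$ satisfies
$\mu(\calP) \leq \dim_{\F_p} V$.
\end{theo}

\begin{proof}
Call a linear relation \emph{primitive} if one of its coefficients is a
unit. Over a valuation ring,
\begin{itemize}
\item[$(*)$] any $d$ elements of a module generated by fewer than $d$
elements satisfy a primitive relation.
\end{itemize}
Indeed, lift them to a free module of rank $d-1$, take a non-trivial
relation there, and divide it by a coefficient of least valuation.

Let $d = \mu(\calP)$ and suppose that $d > \dim V$. By Nakayama's lemma
there are $x_1, \ldots, x_d \in \Fil^r \calP$ such that the
$e_i = \phi_r(x_i)$ generate $\calP$. Their constant terms $\bar x_i$ and
$\bar e_i$ are $G_{K_1}$-equivariant elements of the $\O_{\bar K}$-module
$\Hom_{\F_p}(V, \hat A_0)$, which is generated by $\dim V$ elements. For
$a_i \in \O_{\bar K}$ we have
\begin{equation}
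\label{eq:semilin}
\phi_r\Big(\sum a_i \bar x_i\Big) = \sum a_i^p \bar e_i.
\end{equation}
By $(*)$ there is a relation $\sum a_i \bar x_i = 0$ over $\O_{\bar K}$
with, say, $a_1 = 1$. We descend its coefficients to $\tS$.

\smallskip

\emph{From $\bar K$ to $K_\infty$.} Let $E'/K_\infty$ be a finite Galois
extension containing the $a_i$, and choose $b \in \O_{E'}$ with
$v(\Tr\, b) \leq 1/p$. By equivariance, $\sum g(b a_i) \bar x_i = 0$ for
every $g \in G_{K_\infty}$, so $\sum \Tr(b a_i) \bar x_i = 0$. Write
$\Tr(b a_i) = \lambda a'_i$, where $\lambda$ is one of these traces of least
valuation. Then $v(\lambda) \leq 1/p$, so $\varpi$ kills
$\sum a'_i \bar x_i$. By Lemma \ref{lem:vanish}(i) and \eqref{eq:semilin},
$\sum (a'_i)^p \bar e_i = 0$. Thus the $\bar e_i$ satisfy a primitive
relation over $\O_{K_m}$ for some $m \geq 1$.

\smallskip

\emph{From $K_\infty$ to $K_1$.} Take the least such $m$. The
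$\O_{K_m}$-span of the $\bar e_i$ is generated by $d-1$ elements. It
contains the $\bar x_i$, because the $e_i$ generate $\calP$ and $\tS$ acts
on constant terms through $\O_{K_1}/p$. By $(*)$, the $\bar x_i$ satisfy a
primitive relation over $\O_{K_m}$. If $m \geq 2$, then \eqref{eq:semilin}
and \eqref{eq:frob} turn it into a primitive relation among the $\bar e_i$
over $\O_{K_{m-1}}$, against the choice of $m$. So $m = 1$.

\smallskip

\emph{From $K_1$ to $\tS$.} Since $\tS \simeq \O_{K_1}/p$, we have found
$s_i \in \tS$, one of them a unit, such that $x = \sum s_i x_i$ has
$\bar x = 0$. The set $x(V)$ is stable under $G_K$, so Lemma
\ref{lem:vanish}(ii) applies to each of its elements. Hence
$\sum s_i^p e_i = \phi_r(x) = 0$. One of the $e_i$ is therefore redundant,
which contradicts $d = \mu(\calP)$.
\end{proof}

\section{Application to maximal objects}
\label{sec:application}

\subsection{An equivalence of categories}

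A morphism $g : V' \to V$ in $\Rep$ induces a morphism $H(V) \to H(V')$. We
write $g^* \calP$ for the image of a subobject $\calP$; it is admissible if
$\calP$ is.

\begin{deftn}
A \emph{pair} $(V, \calP)$ consists of $V \in \Rep$ and an admissible
separating subobject $\calP \subset H(V)$. A morphism of pairs
$(V, \calP) \to (V', \calP')$ is a morphism $g : V' \to V$ in $\Rep$ such
that $g^* \calP \subset \calP'$.
\end{deftn}

For a Breuil module $\calM$, let $\calP_\calM$ be the image of the
evaluation morphism $\calM \to H(\Tst(\calM))$. It is clearly admissible
and separating.

\begin{prop}
\label{prop:pairs}
The functor $\calM \mapsto (\Tst(\calM), \calP_\calM)$ is an equivalence
from $\ModCat$ to the category of pairs.
\end{prop}

\begin{proof}
Let $(V, \calP)$ be a pair. By Lemmas \ref{lem:vanish}(i) and
\ref{lem:cover}(iv), $L\calP$ is a Breuil module of rank $\mu(\calP)$. Under
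\eqref{eq:adj}, $\rho$ corresponds to a map $V \to \Tst(L\calP)$, which is
injective because $\calP$ is separating. Proposition
\ref{prop:standard}(i) and Theorem \ref{theo:rank} give
\begin{equation}
\label{eq:squeeze}
\dim V \leq \dim \Tst(L\calP) = \rk L\calP = \mu(\calP) \leq \dim V.
\end{equation}
So this map is bijective, and it identifies $(V, \calP)$ with the pair
attached to $L\calP$. The functor is thus essentially surjective.

Now let $\calM$ be a Breuil module. The morphism $\calM \to \calP_\calM$ is
surjective on $\Fil^r$, so its lift
$\calM \simeq L\calM \to L\calP_\calM$ is surjective. Both sides have rank
$\dim \Tst(\calM)$ by \eqref{eq:squeeze}, so the lift is an isomorphism by
Lemma \ref{lem:cover}(ii). Lemma \ref{lem:cover}(iii) then gives
$\Hom(\calM', \calM) = \Hom(\calM', \calP_\calM)$ for every Breuil module
$\calM'$. By \eqref{eq:adj}, this is the set of morphisms
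$g : \Tst(\calM) \to \Tst(\calM')$ with
$g^* \calP_{\calM'} \subset \calP_\calM$.
\end{proof}

From now on we identify Breuil modules with pairs, so that $\Tst$ becomes
$(V, \calP) \mapsto V$.

\subsection{The pylonet structure}

The \emph{fibre} of $\Tst$ over $V$ is the category of Breuil modules
$\calM$ equipped with an isomorphism $\Tst(\calM) \simeq V$, with the
morphisms that induce the identity of $V$. We keep the labels that the
axioms have in \cite{caruso}.

\begin{theo}[Caruso]
\label{theo:pylonet}
The contravariant functor $\Tst : \ModCat \to \Rep$ is an additive and
self-dual pylonet. That is:
\begin{description}
\item[(Ax1), (Ax5)] it is faithful and additive;
\item[(Ax2)] pushouts exist in $\ModCat$, and $\Tst$ takes them to fibre
products;
\item[(Ax3a)] any two objects of a fibre have a coproduct in that fibre;
\item[(Ax3b)] in a sequence $\calM_1 \to \calM_2 \to \cdots$ in a fibre,
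all but finitely many arrows are isomorphisms;
\item[(Ax4)] it is compatible with the dualities
$\calM \mapsto \calM^\star$ and $V \mapsto V^\vee(r)$.
\end{description}
\end{theo}

\begin{proof}
Additivity is clear, faithfulness follows from Proposition
\ref{prop:pairs}, and (Ax4) is Proposition \ref{prop:standard}(ii).

For (Ax2) it suffices, by additivity, to treat cokernels. Consider a
morphism $(V, \calP) \to (V', \calP')$ given by $g : V' \to V$, and let
$j : \ker g \to V'$ be the inclusion. Then $(\ker g, j^* \calP')$ is a pair.
It is the cokernel: if $h : V'' \to V'$ defines a morphism to
$(V'', \calP'')$ and $gh = 0$, then $h = jh'$ for a unique $h'$, and
$(h')^* j^* \calP' = h^* \calP' \subset \calP''$.

The fibre over $V$ is equivalent to the set of admissible separating
subobjects of $H(V)$, ordered by inclusion. The sum of two of them is their
least upper bound, which gives (Ax3a). An admissible subobject is
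determined by its $\Fil^r$, whose length is at most $ep \dim V$ by Theorem
\ref{theo:rank}. So a chain of admissible subobjects has at most
$ep \dim V$ strict inclusions, which gives (Ax3b).
\end{proof}

\subsection{The functor $\Max$ and full faithfulness}

Let $V$ be any object of $\Rep$. The admissible subobjects of $H(V)$ are
stable under finite sums, and we have just bounded their chains. So there
is a greatest one, $\calP_V$. For a pair $\calM = (V, \calP)$, the
subobject $\calP_V \supset \calP$ is separating. We put
$$\Max(\calM) = (V, \calP_V)$$
and let $\iota : \calM \to \Max(\calM)$ be given by the identity of $V$. We
call $\calM$ \emph{maximal} if $\iota$ is an isomorphism, and write
$\MaxCat$ for the full subcategory of maximal objects.

\begin{theo}[Caruso]
\label{theo:max}
\begin{itemize}
\item[(i)] The object $\Max(\calM)$ is final in the fibre of $\calM$. The
construction $\Max$ is an idempotent functor with $\Tst \circ \Max = \Tst$.
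It is left adjoint to the inclusion of $\MaxCat$, and realizes this
category as the localization of $\ModCat$ at the morphisms inverted by
$\Tst$.
\item[(ii)] The category $\MaxCat$ is abelian, and the restriction of
$\Tst$ to it is exact and fully faithful. Its essential image is that of
$\ModCat$, and is stable under subobjects and quotients. Kernels and
cokernels in $\MaxCat$ are obtained by applying $\Max$ to those of
$\ModCat$.
\item[(iii)] The dual statements hold for
$\Min(\calM) = \Max(\calM^\star)^\star$ and its essential image $\MinCat$.
The functors $\Min$ and $\Max$ induce quasi-inverse equivalences between
$\MaxCat$ and $\MinCat$. The functors $\calM \mapsto \Max(\calM^\star)$ and
$\calM \mapsto \Min(\calM^\star)$ are dualities on these two categories,
compatible with $\Tst$.
\end{itemize}
\end{theo}

\begin{proof}
Let $\calM = (V, \calP)$ and $\calM' = (V', \calP')$. For every
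$g : V \to V'$, the subobject $g^* \calP'$ is admissible, hence contained in
$\calP_V$. In other words,
\begin{equation}
\label{eq:univ}
\Hom(\calM', \Max(\calM)) = \Hom_{G_K}(\Tst(\calM), \Tst(\calM')).
\end{equation}
This formula gives the finality of $\Max(\calM)$, the functoriality of
$\Max$, the adjunction, and the full faithfulness of $\Tst$ on $\MaxCat$.
In particular, $\Max(f)$ is invertible exactly when $\Tst(f)$ is. A functor
$\Phi$ that inverts all such $f$ inverts $\iota$, so
$\Phi \simeq \Phi \circ \Max$. This factorization is unique up to
isomorphism, since $\Max$ is the identity on $\MaxCat$. This proves (i).

By Proposition \ref{prop:pairs}, $V$ lies in the essential image of $\Tst$
if and only if it belongs to a pair. This image is stable under direct
sums, under subobjects (restrict $\calP$), and hence under quotients by
duality. It is therefore an abelian subcategory of $\Rep$ with exact
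inclusion, and $\Tst$ is an anti-equivalence from $\MaxCat$ onto it. By
(Ax2) and duality, $\ModCat$ has cokernels and kernels, and $\Tst$ takes
them to kernels and cokernels. Since $\Tst \circ \Max = \Tst$, assertion
(ii) follows.

Applying the duality gives the corresponding statements for $\Min$. The
rest of (iii) holds because $\Tst$ identifies both categories with the
opposite of one and the same subcategory of $\Rep$, which is stable under
$V \mapsto V^\vee(r)$.
\end{proof}

\noindent
{\it Remark.} As a Breuil module, the maximal object attached to $V$ is
$L\calP_V$. This is a form of the reciprocity formula of \cite{caruso},
Theorem 3.5.4, which here serves as the definition.

\section{Complements}
\label{sec:complements}

It remains to justify Proposition \ref{prop:standard}. Nothing in this
section is new, and \cite{caruso} takes all of it from earlier work. Lemma
\ref{lem:taylor} and its proof by a Taylor series are Breuil's
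(\cite{breuil-invent}, Lemme 2.3.1.1). Lemma \ref{lem:lift} is the usual
successive approximation argument (compare \cite{fontaine}, \S B.1.8). The
duality comes from Chapter V of \cite{caruso-thesis}.

\subsection{The dimension of $\Tst$}

Let $\calM$ be a Breuil module of rank $d$. Let $\Tqst(\calM)$ be the group
of $\tS$-linear maps $\calM \to \hat A_0$ that send $\Fil^r \calM$ into
$\varpi^r \hat A_0$ and commute with $\phi_r$.

\begin{lemma}
\label{lem:taylor}
Taking constant terms is a bijection $\Tst(\calM) \to \Tqst(\calM)$.
\end{lemma}

\begin{proof}
Put $N_i = N(N-1) \cdots (N-i+1)$. On formal series
$a = \sum a_i \gamma_i(X)$ we have $N_i = (1+X)^i (d/dX)^i$, so
$a_i = \overline{N_i a}$. The only possible preimage of
$f_0 \in \Tqst(\calM)$ is therefore
$$f(x) = \sum_{i \geq 0} f_0(N_i x) \, \gamma_i(X).$$
As a map to formal series, $f$ is $\tS$-linear because
$N_n(sx) = \sum_i \binom n i N_i(s) N_{n-i}(x)$. It commutes with $N$
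because $N \gamma_i(X) = \gamma_{i-1}(X) + i \gamma_i(X)$ and
$N_i N = N_{i+1} + i N_i$.

Let $x \in \Fil^r \calM$, and put $x_i = u^{ei} N_i x$ and
$a_i = f_0(N_i x)$. From $x_{i+1} = u^e N(x_i) + i(e-1) u^e x_i$ we get by
induction $x_i \in \Fil^r \calM$ and $\phi_r(x_i) = c^i N^i \phi_r(x)$. Now
apply $f_0$, noting that $f_0(x_i) = \varpi^i a_i$. For $i \leq r$ we find
$a_i \in \varpi^{r-i} \hat A_0$ and $f_0(N^i \phi_r x) = \phi_{r-i}(a_i)$;
for $i > r$ we find $f_0(N^i \phi_r x) = 0$. A series $a$ is determined by
the elements $\overline{N^i a}$. Since $N(Y) = 1$ and $\bar Y = 0$, it
follows that $f(\phi_r x) = \sum_{i \leq r} \phi_{r-i}(a_i) Y^i/i!$. As the
elements $\phi_r(x)$ span $\calM$, this shows that $f$ takes its values in
$\hat A$, and then that $f \in \Tst(\calM)$.
\end{proof}

Let $R = \varprojlim_{a \mapsto a^p} \O_{\bar K}/p$,
$\underline\pi = (\pi_m)_{m \geq 0} \in R$ and $w = \underline\pi^e$. Recall
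that $R$ is a complete valuation ring of characteristic $p$ whose fraction
field $C$ is algebraically closed (\cite{fontaine}, \S A.3.1). The map
$(a_m) \mapsto a_1$ identifies $R/w^p$ with $\hat A_0$.

By the theory of elementary divisors, $\calM$ has a basis $(b_i)$ with
$\Fil^r \calM = \bigoplus \tS u^{n_i} b_i$ and $0 \leq n_i \leq er$. Write
$\phi_r(u^{n_i} b_i) = \sum_j U_{ij} b_j$; the matrix $U$ is invertible.
Lift $c$ and $U$ to $R$, keeping their names, and put
$$\Delta = \mathrm{diag}(\underline\pi^{er - n_i}), \qquad
B = c^{-r} U \Delta, \qquad
\Lambda(\calM) = \{ y \in C^d : y^{(p)} = By \},$$
where $y^{(p)} = (y_i^p)_i$. Both $B$ and $w^r B^{-1}$ have entries in $R$.
A coordinate of least valuation shows that $\Lambda(\calM) \subset R^d$. By
Lang's theorem, the fixed points of a bijective Frobenius-semi-linear
endomorphism of $C^d$ form an $\F_p$-structure on $C^d$. Thus
$C \otimes_{\F_p} \Lambda(\calM) = C^d$, and the next lemma completes the
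proof of Proposition \ref{prop:standard}(i).

\begin{lemma}
\label{lem:lift}
Identify $f_0 \in \Tqst(\calM)$ with the vector $(f_0(b_i))_i$. Then
$y \mapsto \Delta y \bmod w^p$ is an isomorphism
$\Lambda(\calM) \to \Tqst(\calM)$.
\end{lemma}

\begin{proof}
By definition, $\Tqst(\calM)$ consists of the classes of the $\Delta y$ with
$y \in R^d$ and $\delta := y^{(p)} - By \in w^p R^d$. Given such a $y$, the
map $h \mapsto B^{-1}(\delta + h^{(p)})$ is a contraction of $wR^d$, because
$p - r \geq 2$. Its fixed point $h$ satisfies $y + h \in \Lambda(\calM)$ and
$Bh \in w^p R^d$, so $\Delta h \in w^p R^d$. This proves surjectivity.

If $y \in \Lambda(\calM)$ and $\Delta y \in w^p R^d$, then
$y^{(p)} \in w^p R^d$, so $y \in wR^d$. Hence $y$ is the fixed point of the
contraction for $\delta = 0$, that is, $y = 0$.
\end{proof}

\subsection{Duality}

Define $\phi_r : u^{er} \tS \to \tS$ by $\phi_r(u^{er} s) = c^r s^p$. Let
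$\calM^\star = \Hom_{\tS}(\calM, \tS)$, and let $\Fil^r \calM^\star$ consist
of the forms that send $\Fil^r \calM$ into $u^{er} \tS$. Define $N$ and
$\phi_r$ on $\calM^\star$ by
$$\langle N\ell, x \rangle = N \langle \ell, x \rangle -
\langle \ell, Nx \rangle, \qquad
\langle \phi_r \ell, \phi_r x \rangle = \phi_r \langle \ell, x \rangle.$$
In the second formula $\ell$ and $x$ lie in $\Fil^r$; it defines
$\phi_r \ell$ by Lemma \ref{lem:cover}(i). For such $\ell$ and $x$ we have
$u^e N \langle \ell, x \rangle \in u^{e(r+1)} \tS \subset \ker \phi_r$ and
$N \langle \phi_r \ell, \phi_r x \rangle = 0$. Hence
$u^e N \ell \in \Fil^r \calM^\star$, and
$$\langle \phi_r(u^e N \ell), \phi_r x \rangle =
- \langle \phi_r \ell, cN \phi_r x \rangle =
\langle cN \phi_r \ell, \phi_r x \rangle.$$
In the dual basis $(b_i^\star)$, the exponents of $\calM^\star$ are the
$er - n_i$ and its matrix is $U^\star = c^r \cdot {}^t U^{-1}$. So
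$\calM^\star$ is a Breuil module, and $\calM^{\star\star} = \calM$.

\begin{proof}[Proof of Proposition \ref{prop:standard}(ii)]
For $f \in \Tst(\calM)$ and $f' \in \Tst(\calM^\star)$, put
$(f,f') = \sum f(b_i) f'(b_i^\star) \in \hat A$. This pairing is independent
of the basis, natural in $\calM$ and $G_K$-equivariant. Its values are
killed by $N$, so they lie in $\hat A_0$.

Use the lift $c^r \cdot {}^t U^{-1}$ of $U^\star$, and let
$y \in \Lambda(\calM)$ and $y' \in \Lambda(\calM^\star)$ correspond to $f$
and $f'$. Then $\Delta \Delta^\star = w^r$ and
${}^t B B^\star = c^{-r} w^r$. So $\omega = \sum y_i y'_i$ satisfies
$$(f,f') = w^r \omega \bmod w^p \qquad \text{and} \qquad
\omega^p = c^{-r} w^r \omega.$$
The last equation defines the $\F_p$-line $\Lambda(\mathbf 1)$, where
$\mathbf 1$ is the Breuil module $\tS$ with $\Fil^r = \tS$ and
$\phi_r = \phi$. The pairing $(y,y') \mapsto \omega$ is perfect, since
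$\Lambda(\calM)$ and $\Lambda(\calM^\star)$ both span $C^d$. By Lemma
\ref{lem:lift} applied to $\mathbf 1$, the pairing $(f,f')$ is therefore
perfect, with values in the line
$\Tqst(\mathbf 1) = \{a \in \varpi^r \hat A_0 : \phi_r(a) = a\}$.

Let $t \in \O_{\bar K}$ satisfy $t^{p-1} = -p$. The class of $t^r$ lies in
this line, and it is non-zero since $r < p-1$. The group $G_K$ acts on $t$
through the Teichm\"uller lift of the cyclotomic character modulo $p$, so
the line is $\F_p(r)$.
\end{proof}

\end{document}
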